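\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cW}{\mathcal{W}}

\title{A short proof for minors in small-set expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph in which sets of at most $\alpha n/t$ vertices expand by a factor of $t$, where $\alpha>0$ is fixed. We give a short, self-contained proof of two theorems of Krivelevich and Nenadov:
\begin{itemize}
\item If $t\le\sqrt n$, then $G$ has a complete minor of order $\Omega(\sqrt{nt/\log n})$.
\item Every graph with $O(n\log t/\log n)$ vertices and edges is a minor of $G$.
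\end{itemize}
Both follow from one embedding lemma. The original proofs pass to a robustly connected subgraph. Instead, we let the graph fall apart, keep a partial minor for each component, and use the fact that there are few components. The argument works for all $t\ge2$.
\end{abstract}

\section{Introduction}

Call a non-empty set of vertices of a graph $G$ \emph{connected} if the subgraph it induces is connected. A \emph{model} of a graph $H$ in $G$ is a family $(W_h)_{h\in V(H)}$ of disjoint connected sets, the \emph{branch sets}, such that some edge of $G$ joins $W_h$ to $W_{h'}$ whenever $hh'\in E(H)$. If a model exists, $H$ is a \emph{minor} of $G$.

This note is about minors in the following class of graphs, considered by Krivelevich and Sudakov \cite{KS}. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

\begin{definition}[$(\alpha,t)$-expander]
Let $0<\alpha<1$ and $1\le t\le\alpha n$. An $n$-vertex graph is an \emph{$(\alpha,t)$-expander} if $|N(X)|\ge t|X|$ holds for all sets $X$ of at most $\alpha n/t$ vertices.
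\end{definition}

The requirement $t\le \alpha n$ is usually left implicit; without it the edgeless graph would qualify. Typical examples are random regular graphs of large degree and graphs with a large spectral gap, see \cite{KN}.

\paragraph{Complete minors.}
For fixed $\alpha$ and $t\ge10$, Krivelevich and Sudakov \cite{KS} found complete minors of order $\Omega(\sqrt{nt\log t}/\log n+\sqrt{n\log t/\log n})$ in $(\alpha,t)$-expanders. Krivelevich and Nenadov \cite[Theorem 1.3]{KN} improved this to $\Omega(\sqrt{nt/\log n})$ for $t_0(\alpha)\le t\le\sqrt n$ and large $n$. We prove their theorem with an explicit constant and for a wider range of $t$.

\begin{theorem}\label{thm:complete}
Let $G$ be an $(\alpha,t)$-expander on $n$ vertices, where $2\le t\le 2^{-12}\alpha^4 n/\log n$. Then $K_q$ is a minor of $G$ for
$$
q=\left\lfloor 2^{-10}\alpha^3\sqrt{\frac{nt}{\log n}}\right\rfloor .
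$$
\end{theorem}

Once $n$ is large in terms of $\alpha$, this covers all $2\le t\le\sqrt n$. For complete minors under other notions of expansion, see \cite{KNcuts} and the recent work of Li, Xu, and Zhou \cite{LXZ} and of Conroy, Le, and Spalding-Jamieson \cite{CLS}.

\paragraph{General minors.}
A graph is \emph{$m$-minor-universal} if its minors include all graphs $H$ with $v(H),e(H)\le m$. After earlier work on expanders by Kleinberg and Rubinfeld \cite{KR}, Chuzhoy and Nimavat \cite{CN}, and Krivelevich \cite{K}, the following was shown for $t\ge t_0(\alpha)$, with an unspecified constant, in \cite[Theorem 1.4]{KN}.

\begin{theorem}\label{thm:universal}
Let $G$ be an $(\alpha,t)$-expander on $n$ vertices, where $t\ge2$ and $n$ is sufficiently large in terms of $\alpha$. Then $G$ is $m$-minor-universal for
$$
m=2^{-21}\alpha^3\, n\,\frac{\log t}{\log n}.
$$
\end{theorem}

A separate counting argument \cite[Theorem 1.5]{KN}, which we do not revisit, shows that this has the right order when the average degree is at most polynomial in $t$.

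\paragraph{Comparison with the original proofs.}
Like \cite{KN}, we use the scheme of Alon, Seymour, and Thomas \cite{AST} and Plotkin, Rao, and Smith \cite{PRS}: branch sets are cut from a reservoir one at a time, and sets which stop expanding are discarded. The extremal formulation of this scheme is taken from \cite{KN}. There are two differences.

First, the reservoir need not stay connected. The key lemma of \cite{KN} (Lemma 2.4, resting on Lemma 2.3) prevents this problem by passing to an expanding subgraph with no small separator between large sets. We omit this step, and with it the verification that the reservoir is a connected expander. We only require that the branch sets with many neighbours in any one component form a partial model. The reservoir has $O(1/\alpha)$ components, so the pigeonhole principle loses only a constant factor. Keeping a model for each component is an idea from the decompositions of minor-free graphs due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz \cite{HOQRS}, which build on work of Andreae \cite{And}. The new point is that, combined with this count of components, it makes the pre-processing unnecessary.

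Second, a new branch set has to meet the neighbourhoods of the old ones. For complete minors, \cite[Lemma 3.3]{KN} achieves this by estimating the distance from each neighbourhood to a random set. We observe that the standard bound on transversals of hypergraphs, see Alon \cite{Alon}, is already enough.

\paragraph{Structure.}
Section \ref{sec:lemma} contains the embedding lemma. In Section \ref{sec:minors} we deduce Theorem \ref{thm:universal} and then Theorem \ref{thm:complete} by choosing its parameters. The proofs use no outside results. Logarithms are natural.

\section{Embedding in small-set expanders}\label{sec:lemma}

A \emph{transversal} of a family of sets is a set that meets all of them. A family of sets is a \emph{partial model} of $H$ if it can be indexed so as to be a model of an induced subgraph of $H$, possibly one with no vertices. Every subfamily of a partial model is a partial model.

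\begin{lemma}\label{lem:embed}
Let $G$ be an $(\alpha,t)$-expander on $n$ vertices with $t\ge2$, let $\ell\le\alpha n/(2t)$ be a positive integer, and put
$$
s=\frac{\alpha t\ell}{16},\qquad L=\frac{56\log n}{\alpha\log t}.
$$
Suppose that every family of at most $\Delta$ subsets of $V(G)$, each of size at least $s$, has a transversal of size at most $\ell/L$. Then every graph $H$ with maximum degree at most $\Delta$ and $v(H)\le\alpha^2n/(32\ell)$ is a minor of $G$.
\end{lemma}

\begin{proof}
Suppose $H$ is not a minor of $G$. Consider partitions $V(G)=D\cup W_1\cup\dots\cup W_k\cup U$, where $k\ge0$ and $D$ and $U$ may be empty, such that:
\begin{enumerate}[(P1)]
\item\label{P1} each $W_i$ is a connected set of size $\ell$, and $k\ell\le\alpha n/4$;
\item\label{P2} $|D|\le\alpha n/t$ and $|N(D)\cap U|\le t|D|/2$;
\item\label{P3} for every component $C$ of $G[U]$, the family
$\cW(C)=\{W_i : |N(W_i)\cap C|\ge s\}$
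is a partial model of $H$.
\end{enumerate}
The partition with $U=V(G)$ is one such. Fix one for which $|D|-|U|$ is largest. By expansion, $t|D|\le|N(D)|\le t|D|/2+k\ell$, and so
\begin{equation}\label{eq:D}
|D|\le\frac{\alpha n}{2t}.
\end{equation}
Together with \ref{P1}, this shows that $U\ne\emptyset$.

\begin{claim}\label{cl:expand}
If $X$ is one of the sets $W_i$, or a non-empty subset of $U$ of size at most $\alpha n/(2t)$, then $|N(X)\cap U|>t|X|/2$.
\end{claim}

\begin{proof}
If not, move $X$ into $D$. This preserves \ref{P1}. It preserves \ref{P2} by \eqref{eq:D}, since $|X|\le\alpha n/(2t)$ and $N(D\cup X)\subseteq N(D)\cup N(X)$. It preserves \ref{P3}, since each new component lies in an old one, whose family contains the new family. But $|D|-|U|$ has increased.
\end{proof}

The next claim is the usual ball-growing argument, as in \cite[Lemma 5.1]{KS}.

\begin{claim}\label{cl:components}
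The graph $G[U]$ has fewer than $8/\alpha$ components, each of size at least $\ell$, and every shortest path in $G[U]$ has at most $L$ vertices.
\end{claim}

\begin{proof}
Let $r=\lceil2\log n/\log t\rceil$, and let $B_j$ be the ball of radius $j$ in $G[U]$ around an arbitrary vertex. As long as $|B_j|\le\alpha n/(2t)$, Claim \ref{cl:expand} gives $|B_{j+1}|>(1+t/2)|B_j|>\sqrt t\,|B_j|$. Since $t^{r/2}\ge n$, we must have $|B_{r-1}|>\alpha n/(2t)\ge\ell$. Applying Claim \ref{cl:expand} to a subset of $B_{r-1}$ of size $\lfloor\alpha n/(2t)\rfloor\ge\alpha n/(4t)$, we get $|B_r|>\alpha n/8$.

Hence any set of vertices at pairwise distance more than $2r$ in $G[U]$ has size less than $8/\alpha$. Taking one vertex from each component bounds the number of components. Taking every $(2r+1)$-st vertex of a shortest path, starting with the first, shows that the path has at most $8(2r+1)/\alpha$ vertices. This is at most $L$, as $2r+1\le7\log n/\log t$.
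\end{proof}

By the two claims, each $W_i$ has at least $(t\ell/2)(\alpha/8)=s$ neighbours in some component $C$, and so belongs to $\cW(C)$. As $H$ is not a minor of $G$, each $\cW(C)$ has at most $v(H)-1$ members. Therefore $k\le(8/\alpha)(v(H)-1)$, which gives
\begin{equation}\label{eq:room}
(k+1)\ell\le\frac{8v(H)\ell}{\alpha}\le\frac{\alpha n}{4}.
\end{equation}
So there is room for another branch set, which we now construct.

Take any component $C$ of $G[U]$, index $\cW(C)$ by vertices of $H$ as in \ref{P3}, and let $h\in V(H)$ be a vertex that is not used. At most $\Delta$ sets $W_i\in\cW(C)$ are indexed by neighbours of $h$. By assumption, the corresponding sets $N(W_i)\cap C$ have a transversal $T\subseteq C$ with $|T|\le\ell/L$. Joining one vertex of $T$ to the others by shortest paths in $G[U]$ gives a connected subset of $C$ which contains $T$ and has at most $|T|L\le\ell$ vertices. (If $T=\emptyset$, take a single vertex of $C$.) Since $|C|\ge\ell$, it extends to a connected set $W_{k+1}\subseteq C$ of size exactly $\ell$. Indexing this set by $h$, we see that $\cW(C)\cup\{W_{k+1}\}$ is a partial model.

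Remove $W_{k+1}$ from $U$ and make it a new part. Then \ref{P1} holds by \eqref{eq:room}, and \ref{P2} is preserved. For \ref{P3}, a component inside $C$ has its family contained in $\cW(C)\cup\{W_{k+1}\}$. Any other component contains no neighbour of $W_{k+1}$ and keeps its old family. Thus we have a valid partition with larger $|D|-|U|$, a contradiction.
\end{proof}

\section{Minors in expanders}\label{sec:minors}

In both applications, $s$ and $L$ are as in Lemma \ref{lem:embed}.

\subsection{Minor-universality}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
As in \cite{K,KN}, we reduce to maximum degree three. Given a graph with at most $m$ vertices and at most $m$ edges, replace each vertex of degree $d\ge1$ by a path on $d$ vertices, each of which takes over one of the $d$ edges. The result has maximum degree at most $3$ and at most $3m$ vertices, and the given graph is a minor of it.

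Suppose first that $t\le\sqrt n$. Let $\Delta=3$ and $\ell=\lceil3L\rceil\le169\log n/(\alpha\log t)$. Then $\ell\le\alpha n/(2t)$, as $n$ is large. Any three non-empty sets have a transversal of size at most $3\le\ell/L$. By Lemma \ref{lem:embed}, $G$ is $m$-minor-universal whenever $3m\le\alpha^2n/(32\ell)$, and in particular for
\begin{equation}\label{eq:m}
m=2^{-14}\alpha^3\,n\,\frac{\log t}{\log n}.
\end{equation}

If $t>\sqrt n$, then $G$ is also an $(\alpha/4,\sqrt n)$-expander. Indeed, only sets $X$ with $\alpha n/t<|X|\le\alpha\sqrt n/4$ need checking. Such a set has a subset of size $\lfloor\alpha n/t\rfloor\ge\alpha n/(2t)$, whose expansion gives $|N(X)|\ge\alpha n/2-|X|\ge\alpha n/4\ge\sqrt n\,|X|$. With these parameters \eqref{eq:m} becomes $2^{-21}\alpha^3n$, which suffices since $t\le n$.
\end{proof}

\subsection{Large complete minors}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
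Let $x=\alpha^{-1}\sqrt{n\log n/t}\ge1$ and $\ell=\lfloor32x\rfloor\ge31x$. The upper bound on $t$ gives $\ell\le\alpha n/(2t)$, and the definition of $q$ gives $q\le\alpha^2n/(32\ell)$. We check the remaining hypothesis of Lemma \ref{lem:embed} with $\Delta=q$.

Consider at most $q$ subsets of $V(G)$, each of size at least $s$. Note that $s\ge\alpha tx>\log t$. Select each vertex independently with probability $p=(\log t)/s$, and then add one vertex from every set that was missed. A given set is missed with probability at most $e^{-ps}=1/t$. So we obtain a transversal whose expected size is at most
$$
pn+\frac qt\le\frac{16n\log t}{\alpha t\ell}+\frac{\alpha^2n}{32t\ell}
\le\frac{17n\log t}{\alpha t\ell}=\frac{952x^2}{\ell L}\le\frac{\ell}{L},
$$
where the last step uses $\ell^2\ge961x^2$. Some transversal therefore has size at most $\ell/L$, and Lemma \ref{lem:embed} shows that $K_q$ is a minor of $G$.
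\end{proof}

\end{document}
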